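\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=2.5cm,bottom=3cm,right=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\QEDB}{\hfill\ensuremath{\square}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
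\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stability of iterated syzygies of Ulrich bundles]{Stability of syzygy bundles of Ulrich bundles and moduli of iterated syzygies on K3 surfaces and Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be a stable Ulrich bundle on a smooth projective variety $X\subseteq\PP^N$. We prove that its syzygy bundle $M_{\cE}$ is slope--stable whenever $X$ has positive sectional genus, and we list the exceptions in sectional genus zero. This completely answers a question of Bangere, Mukherjee and Raychaudhury. We then show that all the iterated syzygy bundles $\cS_k(\cE)$ are slope--stable when $X$ is a K3 surface, an anticanonical Fano threefold or a Mukai variety whose ideal is generated by quadrics. As a consequence, the moduli space of stable Ulrich bundles on such a variety is an open subscheme of infinitely many moduli spaces of slope--stable bundles, of unbounded rank.
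\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^N$ be a smooth non--degenerate projective variety of dimension $n$, degree $d\geq 2$ and sectional genus $g$, with hyperplane class $H$. A vector bundle $\cE$ on $X$ is {\it Ulrich} if its direct image under a finite linear projection $X\to\PP^n$ is trivial (see \cite{ES}, \cite{Bea}). Such a bundle is globally generated. Any globally generated bundle $\cG$ has a {\it syzygy bundle} $M_{\cG}$, given by
\begin{equation}\label{defining}
0\to M_{\cG}\to H^0(\cG)\otimes\cO_X\to\cG\to 0.
\end{equation}
Following \cite{BMR}, we put $\cS_{-1}(\cE):=\cE$ and $\cS_{k}(\cE):=M_{\cS_{k-1}(\cE)}(H)$ as long as $\cS_{k-1}(\cE)$ is globally generated. If the homogeneous coordinate ring $R$ of $X$ is Cohen--Macaulay and Koszul, these {\it iterated syzygy bundles} exist for all $k$. Up to twist, they are the syzygies in the infinite minimal free resolution of the module of $\cE$ over $R$.

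\smallskip

\noindent{\bf Background.} Butler showed that on a curve of genus $g$, a semistable bundle of slope at least $2g$ has a semistable syzygy bundle \cite[Theorem 1.2]{But}. Bangere, Mukherjee and Raychaudhury \cite{BMR} applied this to curve sections. They obtained the slope--semistability of $M_{\cE}$ when $d\geq g+1$, and that of every $\cS_k(\cE)$ on arithmetically Cohen--Macaulay varieties with $d\geq 2g+2$. On Del Pezzo surfaces this gave them birational maps between moduli spaces, provided that the target is non--empty. Their article ends by asking whether $M_{\cE}$ is slope--stable for every stable Ulrich bundle on every $X$.

More recently, Mir\'o-Roig \cite{MR} treated the semistability of $M_{\cE}$ on K3 surfaces and on Fano varieties of index at least $n-2$, again through Butler's theorem. Mondal \cite{Mon} proved that for $\cE$ stable and $n\geq2$, the bundle $M_{\cE(m)}$ is slope--stable once $m$ exceeds an explicit bound. The effect of the syzygy construction on moduli of simple bundles was analyzed by Fantechi and Mir\'o-Roig \cite{FM}.

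\smallskip

\noindent{\bf Objective.} Our aim is to prove stability, including in two situations that Butler's theorem does not reach. First, an Ulrich bundle has slope $d+g-1$, which is smaller than $2g$ as soon as $g\geq d$. Second, when the curve sections of $X$ are canonical curves, every $\cS_k(\cE)$ with $k\geq0$ has slope smaller than $2g-2$. A further difficulty is that a stable Ulrich bundle need not remain stable on a curve section. For this reason we have to identify all the subbundles of maximal slope on the curve.

\smallskip

\noindent{\bf Main results.} The first theorem settles the question of \cite{BMR}.

\begin{theorem}\label{main1}
Let $\cE$ be an Ulrich bundle on $X$.
\begin{itemize}
\item[(1)] Suppose $g\geq 1$, and let $m\geq 0$. Then $M_{\cE(m)}$ is slope--stable if and only if $\cE$ is stable.
\item[(2)] Suppose $g=0$ and $\cE$ is stable. Then $M_{\cE}$ is slope--stable if and only if either $X$ is a quadric, or $(X,H,\cE)\cong(\PP^1\times\PP^{n-1},\cO(1,1),\cO(0,1))$.
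\end{itemize}
\end{theorem}

The second theorem concerns the whole resolution.

\begin{theorem}\label{main2}
Assume that $R$ is Cohen--Macaulay and that one of the following holds.
\begin{itemize}
\item[(A)] $g\geq 1$ and $d\geq 2g+2$.
\item[(B)] $K_X=(2-n)H$ and the ideal of $X$ is generated by quadrics.
\end{itemize}
Let $\cE$ be an Ulrich bundle on $X$. Then for every $k\geq0$ the bundle $\cS_k(\cE)$ exists and is slope--semistable, and it is slope--stable if and only if $\cE$ is stable.
\end{theorem}

In case (A), existence and semistability are due to \cite{BMR}. The main case is (B). It covers canonical curves, K3 surfaces, anticanonical Fano threefolds and Mukai varieties, with no assumption of generality and none on the Picard group. The condition on quadrics is equivalent there to the Koszul property of $R$.

For a Chern character ${\bf v}$, let $\mathfrak{M}_H({\bf v})$ be the moduli scheme of slope--stable bundles, and let $\mathfrak{U}_H({\bf v})$ be its open subscheme of Ulrich bundles. For $\cE\in\mathfrak U_H({\bf v})$, write ${\bf v}_k$ for the Chern character of $\cS_k(\cE)$.

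\begin{theorem}\label{main3}
Assume that $n\geq2$, $g\geq1$, $H^1(\cO_X)=0$, and that $K_X$ is an integer multiple of $H$. Then $\cE\mapsto\cS_0(\cE)$ is an open immersion $\mathfrak U_H({\bf v})\hookrightarrow\mathfrak M_H({\bf v}_0)$. If $X$ also satisfies the hypotheses of Theorem \ref{main2}, then $\cE\mapsto\cS_k(\cE)$ is an open immersion $\mathfrak U_H({\bf v})\hookrightarrow\mathfrak M_H({\bf v}_k)$ for every $k\geq 0$.
\end{theorem}

Thus each component of $\mathfrak U_H({\bf v})$ is birational to a component of every $\mathfrak M_H({\bf v}_k)$, and non--emptiness of the target is part of the conclusion. This transports rationality (Corollary \ref{examples}), but it does not settle the rationality conjecture of Costa and Mir\'o-Roig discussed in \cite{BMR}. We also do not know whether Theorem \ref{main2} holds for all Koszul varieties of positive sectional genus (Question \ref{question}).

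Theorem \ref{main1} rests on a Castelnuovo--Severi inequality for vector bundles and on the analysis of its equality case. For Theorem \ref{main2} (B) we start from Mercat's Clifford theorem \cite{Mer}, which is not sharp enough for our purpose, and improve it once for each step of the resolution. The device of replacing a subbundle of a trivial bundle by its span goes back to \cite{PR} and \cite{But}.

\smallskip

\noindent{\bf Organization.} Section \ref{2} proves the Castelnuovo--Severi inequality. Section \ref{3} is devoted to Theorem \ref{main1} and Section \ref{4} to Theorem \ref{main2}. The applications to moduli are in Section \ref{5}.

\smallskip

\noindent{\bf Notation and conventions.} The ground field is $\CC$. Degrees and slopes $\mu$ are computed with respect to $H$. A {\it curve section} of $X$ is a smooth intersection of $X$ with $n-1$ hyperplanes. The {\it span} of a subsheaf $\cN\subseteq V\otimes\cO$ is the smallest subspace $W\subseteq V$ with $\cN\subseteq W\otimes\cO$. Its annihilator is the kernel of $V^*\to H^0(\cN^*)$, so that $\dim W\leq h^0(\cN^*)$. We abbreviate Harder--Narasimhan to HN.

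\section{A Castelnuovo--Severi inequality for vector bundles}\label{2}

Throughout this section, $C$ is a smooth projective curve of genus $g$, and $\pi:C\to\PP^1$ is a cover of degree $d\geq2$ whose monodromy group is the symmetric group $\mathfrak S_d$. A general linear projection of an embedded curve has this property, since it is simply branched. We fix a finite dimensional vector space $V$ and a subbundle $\cN\subseteq V\otimes\cO_C$ of rank $s$, and we set
$$\cN_0:=\pi_*\cN\cap(V\otimes\cO_{\PP^1})\subseteq V\otimes\pi_*\cO_C,\qquad s_0:=\rk\cN_0 .$$

Let $K\subseteq L$ be the function fields of $\PP^1$ and $C$, and let $\Omega$ be a Galois closure. The generic fibre $N\subseteq V\otimes L$ of $\cN$ has $d$ conjugates $N_1,\dots,N_d\subseteq V\otimes\Omega$, one for each $K$--embedding $L\to\Omega$. Because the Galois group is $\mathfrak S_d$, the dimension $i_m$ of the intersection of $m$ of these conjugates depends only on $m$. We have $i_1=s$, and $i_d=s_0$ by Galois descent.

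\begin{lemma}\label{convex}
For $1\leq m\leq d$ we have
$$i_m\leq s_0+(s-s_0)\frac{d-m}{d-1}.$$
If equality holds for one $m$ with $1<m<d$, then it holds for all $m$.
\end{lemma}

\noindent\textit{Proof.} Put $I=N_1\cap\dots\cap N_m$. The quotient $(I\cap N_{m+1})/(I\cap N_{m+1}\cap N_{m+2})$ injects into $I/(I\cap N_{m+2})$. Hence $i_{m+1}-i_{m+2}\leq i_m-i_{m+1}$, that is, the sequence $(i_m)$ is convex. Both assertions follow.\QEDB

\begin{lemma}\label{uniform}
If $A\subseteq L$ is a $K$--subspace of dimension $\alpha\geq1$, then
$$\dim_K\big(N\cap(V\otimes A)\big)\leq s(\alpha-1)+i_{d-\alpha+1}.$$
\end{lemma}

\noindent\textit{Proof.} This is a uniform position argument, as in \cite[Chapter III]{ACGH}. Identify $L\otimes_K\Omega$ with $\Omega^d$, and let $A_\Omega=A\otimes_K\Omega$. Some $\alpha$ of the coordinates restrict to a basis of $A_\Omega^*$. Applying the Galois group, we see that any $\alpha$ of them do. So the vectors of $A_\Omega$ whose first $\alpha-1$ coordinates vanish form a line, spanned by a vector $c$ with $c_j\neq0$ for all $j\geq\alpha$.

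After extension of scalars, $N\cap(V\otimes A)$ becomes
$$\{(v_1,\dots,v_d)\in V\otimes A_\Omega\ :\ v_j\in N_j\text{ for all }j\}.$$
Project this space to $N_1\oplus\dots\oplus N_{\alpha-1}$. The kernel consists of the tensors $v\otimes c$ with $v\in N_\alpha\cap\dots\cap N_d$, so it has dimension $i_{d-\alpha+1}$.\QEDB

\begin{theorem}\label{cs}
With the notation above,
\begin{equation}\label{csineq}
\deg\cN\leq\deg\cN_0-(s-s_0)\,\frac{d+g-1}{d-1}.
\end{equation}
If $g\geq1$, $h^0(\pi^*\cO(1))\geq3$ and equality holds, then equality holds in Lemma \ref{convex} for all $m$.
\end{theorem}

\noindent\textit{Proof.} Write $\pi_*\cO_C=\bigoplus_{i=1}^d\cO(-a_i)$ with $0=a_1<a_2\leq\dots\leq a_d$. Let $\cA_j=\bigoplus_{a_i\leq j}\cO(-a_i)$ and $\alpha_j=\rk\cA_j$. By Riemann--Roch,
$$\sum_{j\geq0}(d-\alpha_j)=\sum_i a_i=d+g-1,\qquad \deg\pi_*\cN=\deg\cN-s(d+g-1).$$
Filter $\pi_*\cN$ by the subsheaves $\pi_*\cN\cap(V\otimes\cA_j)$, and call their ranks $\varphi_j$. The first of these is $\cN_0$. For $j\geq1$, the $j$--th graded piece embeds in a direct sum of copies of $\cO(-j)$. Therefore
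$$\deg\pi_*\cN\leq\deg\cN_0-\sum_{j\geq1}j(\varphi_j-\varphi_{j-1})=\deg\cN_0-\sum_{j\geq0}(sd-\varphi_j),$$
which we rewrite as
$$\deg\cN\leq\deg\cN_0-\sum_{j\geq0}(s\alpha_j-\varphi_j).$$
Lemmas \ref{uniform} and \ref{convex} give
$$s\alpha_j-\varphi_j\ \geq\ s-i_{d-\alpha_j+1}\ \geq\ (s-s_0)\frac{d-\alpha_j}{d-1},$$
and summing over $j$ yields \eqref{csineq}.

For the last assertion, note that $\alpha_1=h^0(\pi^*\cO(1))-1\geq2$. Also $\alpha_1<d$, for otherwise $\sum a_i=d-1$ and $g=0$. Equality in \eqref{csineq} thus forces equality in Lemma \ref{convex} at $m=d-\alpha_1+1$, which lies strictly between $1$ and $d$.\QEDB

\begin{remark}
Let $\cN=\cO_C(-D)$ be the kernel bundle of a base point free pencil whose map does not factor through $\pi$. Then $\cN_0=0$ and \eqref{csineq} reads $g\leq(d-1)(\deg D-1)$, the classical inequality of Castelnuovo and Severi.
\end{remark}

\section{Stability for syzygy bundles of Ulrich bundles}\label{3}

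Throughout this section, $\cE$ is an Ulrich bundle of rank $r$ on $X$.

\subsection{Ulrich bundles} We use the following standard facts; see \cite[Section 2]{ES}, \cite{Bea} and \cite[Lemma 2.4, Theorem 2.9]{CH}.

\begin{proposition}\label{properties}
The bundle $\cE$ is slope--semistable with $\mu(\cE)=d+g-1$ and $h^0(\cE)=rd$. Moreover:
\begin{itemize}
\item[(1)] for a curve section $C$, the bundle $\cE|_C$ is Ulrich and $H^0(\cE)\cong H^0(\cE|_C)$;
\item[(2)] $\cE$ is stable if and only if it is slope--stable, if and only if it has no non--zero Ulrich subbundle of smaller rank;
\item[(3)] $\cE^*(K_X+(n+1)H)$ is Ulrich.
\end{itemize}
\end{proposition}

In particular $\mu(M_{\cE})=-\nu$, where
\begin{equation}\label{nu}
\nu:=\frac{d+g-1}{d-1}<d .
\end{equation}
The inequality holds because $g\leq\binom{d-1}{2}$.

\subsection{From curve sections to the variety} The following property will replace stability on curve sections.

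\begin{definition}
Let $\cG$ be a globally generated semistable bundle of positive slope on a curve. We say that $\cG$ has {\it property} $(\mathrm P)$ if $M_{\cG}$ is semistable and every non--zero subbundle of $M_{\cG}$ of slope $\mu(M_{\cG})$ equals $M_{\cG'}$, for some globally generated subbundle $\cG'\subseteq\cG$ of slope $\mu(\cG)$.
\end{definition}

\begin{proposition}\label{curve}
If $n=1$ and $g\geq1$, then $\cE$ has property $(\mathrm P)$.
\end{proposition}

\noindent\textit{Proof.} Let $\pi:X\to\PP^1$ be a general projection and $V=H^0(\cE)$. Let $\cN\subseteq M_{\cE}$ be a subbundle of rank $s>0$. Since $V\otimes\cO_{\PP^1}\to\pi_*\cE$ is an isomorphism, we have $\cN_0=0$. Theorem \ref{cs} gives $\mu(\cN)\leq-\nu$, so $M_{\cE}$ is semistable.

Assume $\mu(\cN)=-\nu$. By Theorem \ref{cs} there is an integer $t$ with $i_m=t(d-m)$ for all $m$. In particular $s=t(d-1)$ and $\deg\cN=-t(d+g-1)$. The spaces $T_j=\bigcap_{i\neq j}N_i$ have dimension $t$. Their sum is direct, since $T_j\cap N_j=0$ while $T_i\subseteq N_j$ for $i\neq j$. Counting dimensions, $N_j=\bigoplus_{i\neq j}T_i$, and so $\sum_jN_j$ has dimension $td$. This sum is Galois invariant. It therefore comes from a subbundle $\cW\subseteq V\otimes\cO_{\PP^1}$ of rank $td$ with $\cN\subseteq\pi^*\cW$.

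Let $\cE'=\pi^*\cW/\cN$, a vector bundle of rank $t$ with a map to $\cE$. The composite
$$\cW\to\pi_*\cE'\to\pi_*\cE=V\otimes\cO_{\PP^1}$$
is the inclusion. So the first arrow is an injection between bundles of the same rank, and
$$\deg\cW\leq\deg\pi_*\cE'=d\deg\cW-\deg\cN-t(d+g-1)=d\deg\cW .$$
On the other hand $\deg\cW\leq0$. Hence $\deg\cW=0$, so that $\cW=W\otimes\cO_{\PP^1}$ for a subspace $W\subseteq V$, and $\cW=\pi_*\cE'$. It follows that $\cE'$ is Ulrich with $H^0(\cE')=W$, that $\cE'\to\cE$ is injective, and that $\cN=M_{\cE'}$. Finally $\cE'$ is a subbundle, because it has the slope of the semistable bundle $\cE$.\QEDB

\vspace{5pt}

A priori the subbundle $\cG'$ in property $(\mathrm P)$ varies with the curve section. The next lemma shows that its space of sections does not.

\begin{lemma}\label{lift}
Let $\cG$ be a globally generated bundle on $X$. Assume that for a general curve section $C$, the restriction $H^0(\cG)\to H^0(\cG|_C)$ is bijective and $\cG|_C$ has property $(\mathrm P)$. Assume also that $\mu(M_{\cG})>-d$. Then $M_{\cG}$ is slope--semistable, and it is slope--stable if $\cG$ is.
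\end{lemma}

\noindent\textit{Proof.} The restriction $M_{\cG}|_C=M_{\cG|_C}$ is semistable, so $M_{\cG}$ is slope--semistable. Suppose that $\cG$ is slope--stable. Let $\cN\subseteq M_{\cG}$ be a non--zero saturated subsheaf of slope $\mu(M_{\cG})$, with span $W\subseteq H^0(\cG)$. Take a general flag of linear sections $X=X_n\supset\dots\supset X_1=C$. Then $\cN|_C$ is a subbundle of $M_{\cG|_C}$, so $\cN|_C=M_{\cG'}$ with $\cG'$ as in $(\mathrm P)$. Since $H^0(\cG'^*)=0$, the span of $\cN|_C$ is $H^0(\cG')$.

The bundle $\cN^*|_C$ is semistable of slope less than $d$, so $\cN^*(-H)$ has no sections on a general curve section. The sheaves $\cN^*|_{X_i}$ are torsion--free, hence $H^0(\cN^*(-H)|_{X_i})=0$ for all $i$. It follows that $H^0(\cN^*)\to H^0(\cN^*|_C)$ is injective. Thus $\cN$ and $\cN|_C$ have the same span, that is, $W=H^0(\cG')$.

Consequently the subsheaf of $\cG$ generated by $W$ restricts to $\cG'$ on a general $C$, and so has slope $\mu(\cG)$. By stability it has full rank. Then $\cG'=\cG|_C$ and $\cN=M_{\cG}$.\QEDB

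\vspace{5pt}

\noindent\textit{Proof of Theorem \ref{main1} (1).} The slope of $M_{\cE(m)}$ depends only on $X$ and $m$. So if $\cE$ has a proper Ulrich subbundle $\cE'$, then $M_{\cE'(m)}$ prevents $M_{\cE(m)}$ from being slope--stable. Assume from now on that $\cE$ is stable. For $m=0$ we conclude by Proposition \ref{curve}, Lemma \ref{lift} and \eqref{nu}.

Let $m\geq1$ and let $\pi:X\to\PP^n$ be a general projection. Put $V_0=H^0(\cE)$ and $V=H^0(\cE(m))=V_0\otimes H^0(\cO_{\PP^n}(m))$. The syzygy bundle $M_m$ of $\cO_{\PP^n}(m)$ is slope--semistable by \cite[Corollary 2.2]{Fle}. Its slope is $-\varepsilon$, where
$$\varepsilon=\frac{m}{\binom{m+n}{n}-1}\leq1<\nu .$$
Finite pull--backs preserve slope--semistability in characteristic zero. Factoring the evaluation map through $V_0\otimes\cO_X(m)$, we obtain
$$0\to V_0\otimes\pi^*M_m\to M_{\cE(m)}\to M_{\cE}(m)\to0 .$$
Let $\cN\subseteq M_{\cE(m)}$ be a non--zero saturated subsheaf. Let $s'$ be the rank of its intersection with the left term, and $s''$ the rank of its image in the right term. Then
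\begin{equation}\label{first}
\deg\cN\leq-d\varepsilon s'+(dm-\nu)s''.
\end{equation}
Next let $\cN_0$ be the kernel of $V\otimes\cO_{\PP^n}\to\pi_*(V\otimes\cO_X/\cN)$, and let $s_0$ be its rank. We have $\cN_0\subseteq V_0\otimes M_m$ and $\pi^*\cN_0\subseteq\cN$, so $\deg\cN_0\leq-\varepsilon s_0$ and $s_0\leq s'$. The formation of $\cN_0$ commutes with restriction to a general line. Theorem \ref{cs}, applied over such a line, gives
\begin{equation}\label{second}
\deg\cN\leq-\varepsilon s_0-\nu(s'+s''-s_0)\leq-\varepsilon s'-\nu s''.
\end{equation}

Put $u=s''/(s'+s'')$. Then \eqref{first} bounds $\mu(\cN)$ by a strictly increasing function of $u$, and \eqref{second} bounds it by a strictly decreasing one. For $\cN=M_{\cE(m)}$ both bounds are equalities; for \eqref{second} this is the identity $\deg\cE(m)=rdm+r(d+g-1)$. Let $u_0>0$ be the value of $u$ for $M_{\cE(m)}$. We conclude that $\mu(\cN)\leq\mu(M_{\cE(m)})$, and that equality requires both $u=u_0$ and equality in \eqref{first}. Since $M_{\cE}$ is slope--stable, the latter forces $s''=\rk M_{\cE}$. Then $u=u_0$ gives $\cN=M_{\cE(m)}$.\QEDB

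\begin{remark}
A remark in \cite[Section 3]{MR} states that rank two Ulrich bundles on a smooth plane quintic have non--semistable syzygy bundles. The argument there uses Butler's sufficient condition as a necessary one, and Proposition \ref{curve} shows that these syzygy bundles are in fact semistable.
\end{remark}

\subsection{Sectional genus zero} If $g=0$, then $(X,H)$ is a quadric, the Veronese surface, or a rational normal scroll, possibly of dimension one.

\vspace{5pt}

\noindent\textit{Proof of Theorem \ref{main1} (2).} If $d=2$, let $\iota$ be the involution of a projection $\pi:X\to\PP^n$. The kernel $M_{\cE}$ of $\pi^*\pi_*\cE\to\cE$ is $\iota^*\cE(-H)$, which is slope--stable.

Let $(X,H)=(\PP^2,\cO(2))$. The bundles $\cE\otimes\cO(-2)$ and $\cE\otimes\cO(-4)$ have no cohomology, so Beilinson's spectral sequence shows that $\cE$ is a direct sum of copies of $T_{\PP^2}$. The Euler sequence gives $M_{T_{\PP^2}}\cong\Omega^1_{\PP^2}(1)^{\oplus3}$, which is not stable.

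Finally let $p:X\to\PP^1$ be a scroll of degree $d\geq3$, with fibre $F\cong\PP^{n-1}$. Here $\mu(M_{\cE})=-1$ and $\rk M_{\cE}\geq2$. If $H^0(\cE(-F))\neq0$, the Koszul relation of the pencil $|F|$ gives a subsheaf $\cO_X(-F)\subseteq M_{\cE}$ of slope $-1$, so $M_{\cE}$ is not stable.

Suppose instead that $H^0(\cE(-F))=0$. By Proposition \ref{properties} (3), the bundle $\cE^*|_F(1)$ is globally generated, so $\cE|_F$ embeds in $\cO_F(1)^{\oplus r}$. Hence $rd\leq h^0(\cE|_F)\leq rn$. A scroll has $d\geq n$, with equality only for the Segre variety $\PP^1\times\PP^{n-1}$. So $X$ is this variety and $\cE|_F\cong\cO_F(1)^{\oplus r}$ for every fibre. Thus $\cE=p^*\cW\otimes\cO(0,1)$, where $h^0(\cW)=r$ and $h^0(\cW(-1))=0$. Then $\cW$ is trivial, and $\cE=\cO(0,1)$ by stability.

In this last case $M_{\cE}$ is the pull--back of $\Omega^1_{\PP^{n-1}}(1)$. It is trivial on the curves $\PP^1\times\{\mathrm{pt}\}$ and slope--stable on the fibres $F$, hence slope--stable on $X$.\QEDB

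\section{Stability for iterated syzygy bundles}\label{4}

Throughout this section, $X$ satisfies the hypotheses of Theorem \ref{main2}, $\cE$ is an Ulrich bundle of rank $r$, and $C$ is a curve section.

\subsection{Koszul property} In case (A), the ring of $C$ is Koszul by \cite{But} or \cite[Corollary 2]{Pol}. In case (B), $C$ is a canonical curve whose ideal is generated by quadrics. So $g\geq5$ and $C$ has Clifford index at least two \cite[Chapter III]{ACGH}, and its ring is Koszul by \cite[Corollary 1]{Pol}; see also \cite{VF}, \cite{PP}. The Koszul property is preserved in both directions by reduction modulo a regular linear form, so $R$ is Koszul in both cases. The next lemma is essentially contained in \cite[Section 3]{BMR}. We write $\Gamma_*(\cG)=\bigoplus_{m\in\mathbb Z}H^0(\cG(m))$.

\begin{lemma}\label{koszul}
For all $k\geq-1$ the bundle $\cS_k(\cE)$ exists and is non--zero, and $\Gamma_*(\cS_k(\cE))$ is a maximal Cohen--Macaulay module generated in degree zero. Moreover $\cS_k(\cE)|_C=\cS_k(\cE|_C)$ and $H^0(\cS_k(\cE))\cong H^0(\cS_k(\cE|_C))$. The numbers $\mu(\cS_k(\cE))$ and $\rk\cS_k(\cE)/r$ do not depend on $\cE$.
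\end{lemma}

\noindent\textit{Proof.} Let $\bar R$ be the quotient of $R$ by a linear system of parameters. The corresponding quotient of $\Gamma_*(\cE)$ is $\CC^{rd}$, so
$$\mathrm{Tor}^R_j(\Gamma_*(\cE),\CC)=\mathrm{Tor}^{\bar R}_j(\CC,\CC)^{\oplus rd}.$$
Since $\bar R\neq\CC$ is Artinian and Koszul, the minimal free resolution of $\Gamma_*(\cE)$ is linear and infinite, with Betti numbers proportional to $r$. Its syzygy modules are maximal Cohen--Macaulay. Having depth at least two, they are the modules of sections of their sheaves. Inductively, the $(k+1)$--st syzygy, shifted by $k+1$, is $\Gamma_*(\cS_k(\cE))$. The same reasoning applies after reduction modulo the $n-1$ linear forms defining $C$, and the lemma follows.\QEDB

\vspace{5pt}

We set $\cG_k:=\cS_k(\cE|_C)$, and we denote its rank, degree and slope by $r_k$, $e_k$ and $\mu_k$.

\subsection{A criterion for property (P)}

\begin{lemma}\label{chord}
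Let $\cG$ be a globally generated semistable bundle of slope $\mu>0$ on a curve, and put $\lambda=-\mu(M_{\cG})$. Suppose that every semistable bundle $\cQ$ with $0<\mu(\cQ)\leq\mu$ satisfies
\begin{equation}\label{chordineq}
h^0(\cQ)\leq\rk\cQ+\frac{\deg\cQ}{\lambda},
\end{equation}
with strict inequality if $\mu(\cQ)<\mu$. Then $\cG$ has property $(\mathrm P)$.
\end{lemma}

\noindent\textit{Proof.} Let $\cN\subseteq M_{\cG}$ be a non--zero subbundle with span $W$, and let $\cF=W\otimes\cO/\cN$. This bundle is globally generated and $H^0(\cF^*)=0$, so its HN slopes are positive. Let $\cF_+$ be the part of its HN filtration with slopes greater than $\mu$. The natural map $\cF\to\cG$ kills $\cF_+$ and is injective on $W$. Applying \eqref{chordineq} to the HN factors of $\cF/\cF_+$, we get
$$\dim W\leq h^0(\cF/\cF_+)\leq\rk(\cF/\cF_+)+\frac{\deg(\cF/\cF_+)}{\lambda}\leq\rk\cF+\frac{\deg\cF}{\lambda}.$$
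This says that $\mu(\cN)\leq-\lambda$.

If equality holds, then $\cF_+=0$, the bundle $\cF$ is semistable of slope $\mu$, and $W=H^0(\cF)$. The image $\cG'$ of $\cF$ in $\cG$ is then a semistable subbundle of slope $\mu$, and
$$(1+\mu/\lambda)\rk\cF=\dim W\leq h^0(\cG')\leq(1+\mu/\lambda)\rk\cG'.$$
Hence $\cF\cong\cG'$ and $\cN=M_{\cG'}$.\QEDB

\vspace{5pt}

In Butler's range the criterion is checked as in \cite{But}.

\begin{corollary}\label{caseA}
In case (A), $\cG_k$ has property $(\mathrm P)$ for all $k\geq-1$.
\end{corollary}

\noindent\textit{Proof.} Suppose that $\cG_k$ is semistable with $\mu_k>2g$, as is the case for $k=-1$. Then $\lambda=\mu_k/(\mu_k-g)<2$. If $0<\mu(\cQ)\leq2g-2$, Clifford's theorem $h^0(\cQ)\leq\rk\cQ+\frac12\deg\cQ$ \cite[Theorem 2.1]{BGN} gives \eqref{chordineq} strictly. If $\mu(\cQ)>2g-2$, then $H^1(\cQ)=0$, and \eqref{chordineq} becomes $g\,\mu(\cQ)/\mu_k\leq g$. So Lemma \ref{chord} applies. In particular $\cG_{k+1}$ is semistable of slope $d-\lambda>2g$, and the induction continues.\QEDB

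\subsection{Canonical curves} In this subsection we are in case (B), so that $\cG_{k+1}=M_{\cG_k}\otimes K_C$. For a bundle $\cQ$ on $C$ put
$$\delta(\cQ):=2h^0(\cQ)-\deg\cQ .$$
This function is subadditive on short exact sequences, and $\delta(\cQ)=\delta(\cQ^*\otimes K_C)$. Let
$$\tau:=2+\frac{2}{g-4}\leq4 .$$

\begin{theorem}\label{mercat}
(\cite[Theorem 1]{Mer} for (1) and (2), \cite{BGN} for (3); see also \cite[Sections 2 and 3]{LN}) Let $\cQ$ be a semistable bundle on a curve of Clifford index at least two.
\begin{itemize}
\item[(1)] If $\tau\leq\mu(\cQ)\leq2g-2-\tau$, then $h^0(\cQ)\leq\frac12\deg\cQ$.
\item[(2)] If $1\leq\mu(\cQ)\leq\tau$, then $h^0(\cQ)\leq\rk\cQ+(\deg\cQ-\rk\cQ)/(g-2)$.
\item[(3)] If $\mu(\cQ)<1$, then $h^0(\cQ)\leq\rk\cQ$.
\end{itemize}
\end{theorem}

Comparing linear functions of the slope at $0$, $1$ and $\tau$, we deduce from (2) and (3) that
\begin{equation}\label{low}
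\frac{\delta(\cQ)}{\rk\cQ}\leq2\Big(1-\frac{\mu(\cQ)}{\tau}\Big)\qquad\text{for $\cQ$ semistable with }0\leq\mu(\cQ)\leq\tau .
\end{equation}
In particular, a semistable bundle of slope at most $\tau$ has $h^0(\cQ)\leq\frac{\tau}{2}\rk\cQ\leq2\rk\cQ$, and the first inequality is strict if the slope is less than $\tau$.

\begin{lemma}\label{gap}
Let $\cP$ be semistable with $\mu(\cP)\leq\tau$, and let $\cK$ be the kernel of $H^0(\cP)\otimes\cO_C\to\cP$. Then all HN slopes of $\cK$ are at most $-\tau$.
\end{lemma}

\noindent\textit{Proof.} Otherwise $\cK$ has a non--zero semistable subbundle $\cN$ with $\mu(\cN^*)<\tau$. Its span has dimension $w\leq h^0(\cN^*)<2\rk\cN$. This span generates a subsheaf of $\cP$ which has at least $w$ independent sections and rank at most $w-\rk\cN<w/2$. That is impossible, since the HN slopes of this subsheaf are at most $\tau$.\QEDB

\vspace{5pt}

Let $\beta\leq\gamma$ be the roots $g-1\mp\sqrt{(g-1)(g-5)}$ of $x^2-(2g-2)x+4g-4$. This polynomial takes the value $4$ at $x=2$ and the value $4(5-g)/(g-4)^2\leq0$ at $x=\tau$. Hence
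\begin{equation}\label{roots}
\beta+\gamma=2g-2,\qquad\beta\gamma=2(\beta+\gamma),\qquad2<\beta\leq\tau\leq4\leq g-1\leq\gamma .
\end{equation}

\begin{lemma}\label{numerics}
Put $\delta_0=(g-1)r$. Then $\delta(\cG_k)=\delta_0$ and $\mu_k>\gamma$ for all $k\geq-1$. Moreover $r_{k+1}>r_k$ for all $k\geq -1$, and $\delta_0<2r_k$ for $k\geq0$.
\end{lemma}

\noindent\textit{Proof.} We have $h^0(\cG_{-1})=(2g-2)r$ and $\mu_{-1}=3g-3$, which settles the first two assertions for $k=-1$. By Lemma \ref{koszul}, the maps $H^0(\cG_k)\otimes H^0(K_C^j)\to H^0(\cG_k\otimes K_C^j)$ are surjective. The case $j=2$ gives $H^1(\cG_{k+1}\otimes K_C)=0$, and $H^1(\cG_{-1}\otimes K_C)$ vanishes as well. The case $j=1$ then shows that $h^1(\cG_{k+1})=h^0(\cG_k)$. By duality $h^0(M_{\cG_k}^*)=h^0(\cG_k)$, so
$$\delta(\cG_{k+1})=\delta(M_{\cG_k}^*)=\delta(\cG_k).$$
It follows that $r_{k+1}=\frac12(e_k+\delta_0)-r_k$, while $e_{k+1}=(2g-2)r_{k+1}-e_k$. Using \eqref{roots},
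$$e_{k+1}-\gamma r_{k+1}=\beta r_{k+1}-e_k=\frac{\beta}{\gamma}(e_k-\gamma r_k)+\frac{\beta\delta_0}{2}.$$
So $\mu_k>\gamma$ by induction, and $r_{k+1}>(\gamma/2-1)r_k\geq r_k$. The last assertion follows because $r_0=(2g-3)r$.\QEDB

\vspace{5pt}

We come to the key estimate. It is a sequence of Clifford inequalities, the $k$--th of which is an equality for $\cG_k$.

\begin{proposition}\label{clifford}
For $k\geq-1$ put $c_k=\delta_0/(e_k-\beta r_k)>0$. Every semistable bundle $\cQ$ with $\tau\leq\mu(\cQ)\leq\mu_k$ satisfies
\begin{equation}\label{cliffk}
\delta(\cQ)\leq c_k(\deg\cQ-\beta\rk\cQ).
\end{equation}
\end{proposition}

\noindent\textit{Proof.} The right side is non--negative since $\beta\leq\tau$. By Theorem \ref{mercat} (1) we may thus assume $\mu(\cQ)>2g-2-\tau$. We argue by induction on $k$.

Let $k=-1$, so that $c_{-1}=(g-1)/(g-1+\gamma)$. For slopes in $[2g-2-\tau,2g-2]$, duality and \eqref{low} bound $\delta/\rk$ by the linear function with values $0$ and $2$ at the endpoints. This suffices, because
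$$c_{-1}(2g-2-\beta)=\frac{(g-1)\gamma}{g-1+\gamma}\geq2$$
by \eqref{roots}. For slopes $\mu\in(2g-2,3g-3]$ we have $\delta/\rk=\mu-(2g-2)$, and \eqref{cliffk} is again checked at the endpoints.

Now let $k\geq0$, and put $c=c_{k-1}$ and $\lambda=e_{k-1}/r_k=2g-2-\mu_k$. Note that $0<\lambda<\beta$. The bundle $\cP=\cQ^*\otimes K_C$ is semistable with $\lambda\leq\mu(\cP)<\tau$. The inequality \eqref{cliffk} is equivalent to $h^0(\cP)\leq\ell(\rk\cP,\deg\cP)$, where
$$\ell(x,y):=\tfrac12\big(y+c_k(\gamma x-y)\big).$$
We first record two other expressions for this linear form:
\begin{equation}\label{ell}
\ell(x,y)=\frac{(1+c)y+c\beta x}{2+c\beta}=x+\frac{y}{\mu_{k-1}}+\theta(y-\lambda x),\qquad\text{with }\theta\geq0 .
\end{equation}
Indeed, both $\ell$ and the middle expression take the value $\gamma/2$ at $(1,\gamma)$, by \eqref{roots}. Both take the value $h^0(\cG_{k-1})=r_k+r_{k-1}$ at $(r_k,e_{k-1})$, by Lemma \ref{numerics} and the definitions of $c_k$ and $c$. These two vectors are independent, which proves the first equality. The form $\ell(x,y)-x-y/\mu_{k-1}$ vanishes at $(r_k,e_{k-1})$, so it is a multiple $\theta(y-\lambda x)$. Comparing coefficients of $y$,
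$$\theta=\frac{1+c}{2+c\beta}-\frac1{\mu_{k-1}}\geq\frac1\beta-\frac1\gamma\geq0 .$$

Let $\cK$ and $\cP'$ be the kernel and the image of $H^0(\cP)\otimes\cO_C\to\cP$. Let $\cN\subseteq\cK$ be the part, possibly zero, of the HN filtration with slopes at least $-\mu_{k-1}$. Let $W$ be its span and $\cF=W\otimes\cO_C/\cN$. We bound the ranks of $\cN$ and $\cK/\cN$ separately.

By Lemma \ref{gap}, the HN slopes of $\cN^*$ lie in $[\tau,\mu_{k-1}]$. The induction hypothesis, applied to the HN factors, gives
$$2\dim W-\deg\cF\leq\delta(\cN^*)\leq c\big(\deg\cF-\beta(\dim W-\rk\cF)\big).$$
By \eqref{ell} this means $\dim W\leq\ell(\rk\cF,\deg\cF)$, or equivalently
\begin{equation}\label{rankN}
\rk\cN\leq\frac{\deg\cF}{\mu_{k-1}}+\theta(\deg\cF-\lambda\rk\cF).
\end{equation}
Consider the natural map $\cF\to\cP$. Its kernel is a subsheaf of $\cK/\cN$, so $\deg-\lambda\rk$ is non--positive on it. Its cokernel is a quotient of $\cP$, which is semistable of slope at least $\lambda$, so $\deg-\lambda\rk$ is non--negative on it. Therefore
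\begin{equation}\label{compare}
\deg\cF-\lambda\rk\cF\leq\deg\cP-\lambda\rk\cP .
\end{equation}
The HN slopes of $\cK/\cN$ are less than $-\mu_{k-1}$, so
\begin{equation}\label{rankrest}
\rk(\cK/\cN)\leq\frac{\deg\cP'-\deg\cF}{\mu_{k-1}}.
\end{equation}
Adding \eqref{rankN} and \eqref{rankrest}, and using \eqref{compare}, we find
$$h^0(\cP)=\rk\cP'+\rk\cK\leq\rk\cP'+\frac{\deg\cP'}{\mu_{k-1}}+\theta(\deg\cP-\lambda\rk\cP).$$
Finally $\rk\cP'\leq\rk\cP$ and $\deg\cP'\leq\deg\cP$, as $\cP$ is semistable of positive slope. By \eqref{ell}, the right side is at most $\ell(\rk\cP,\deg\cP)$.\QEDB

\begin{corollary}\label{caseB}
In case (B), $\cG_k$ has property $(\mathrm P)$ for all $k\geq-1$.
\end{corollary}

\noindent\textit{Proof.} For $k=-1$ this is Proposition \ref{curve}. Let $k\geq0$. By induction $\cG_k$ is semistable. Since $\delta(\cG_k)=\delta_0$, the inequality \eqref{chordineq} for $\cG=\cG_k$ can be written as
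\begin{equation}\label{needed}
\frac{\delta(\cQ)}{\rk\cQ}\leq2-\Big(2-\frac{\delta_0}{r_k}\Big)\frac{\mu(\cQ)}{\mu_k}.
\end{equation}
If $0<\mu(\cQ)\leq\tau$, this holds strictly by \eqref{low}, because $\tau<\mu_k$ and $\delta_0>0$. If $\tau\leq\mu(\cQ)\leq\mu_k$, Proposition \ref{clifford} bounds the left side by $c_k(\mu_k-\beta)=\delta_0/r_k$. As $\delta_0/r_k<2$, the right side of \eqref{needed} is at least $\delta_0/r_k$, with equality only for $\mu(\cQ)=\mu_k$. Lemma \ref{chord} now applies.\QEDB

\vspace{5pt}

\noindent\textit{Proof of Theorem \ref{main2}.} Existence is part of Lemma \ref{koszul}. That lemma and Corollaries \ref{caseA} and \ref{caseB} show that each $\cS_k(\cE)$ satisfies the hypotheses of Lemma \ref{lift}; the condition on the slope holds because $\mu(M_{\cS_k(\cE)})+d=\mu_{k+1}>0$. So all $\cS_k(\cE)$ are slope--semistable, and by induction they are slope--stable if $\cE$ is stable. Conversely, a proper Ulrich subbundle $\cE'\subset\cE$ gives inclusions $\cS_k(\cE')\subset\cS_k(\cE)$, with smaller rank and equal slope by Lemma \ref{koszul}.\QEDB

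\section{Consequences on the moduli of vector bundles}\label{5}

With stability in hand, Theorem \ref{main3} follows from the fact that the syzygy construction can be reversed. This fact appears in \cite[Section 2]{BMR} and \cite{FM}; we include the short argument.

\vspace{5pt}

\noindent\textit{Proof of Theorem \ref{main3}.} Let $\mathfrak B$ be the stack of globally generated bundles $\cG$ on $X$ such that
$$H^1(\cG)=H^0(\cG^*)=H^1(\cG^*)=H^1(M_{\cG}^*)=0 .$$
Where $H^1(\cG)=0$, the spaces $H^0(\cG)$ form a vector bundle compatible with base change. So \eqref{defining} can be formed in families, and $\mathfrak B$ is open in the stack of all vector bundles. For $\cG\in\mathfrak B$, the dual of \eqref{defining} gives $H^0(M_{\cG}^*)=H^0(\cG)^*$, and it is the evaluation sequence of $M_{\cG}^*$. Moreover $H^0(M_{\cG})=H^1(M_{\cG})=0$, since $H^1(\cO_X)=0$. Thus $\cG\mapsto M_{\cG}^*$ is an involution of $\mathfrak B$. Dualizing and twisting, we see that $\cG\mapsto M_{\cG}(H)$ is an open immersion of $\mathfrak B$ into the stack of vector bundles.

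Write $K_X=aH$. By Serre duality, the dual of a bundle without intermediate cohomology again has none. For an Ulrich bundle this gives $H^1(\cE)=H^1(\cE^*)=0$, and $H^0(\cE^*)=0$ by semistability. The group $H^1(M_{\cE}^*)$ is dual to $H^{n-1}(M_{\cE}(a))$. As $H^{n-1}(K_X)=0$, the latter is the cokernel of
$$H^0(\cE)\otimes H^{n-2}(\cO_X(a))\to H^{n-2}(\cE(a)).$$
For $n\geq3$ the target is zero. For $n=2$ the map is onto, because $\Gamma_*(\cE)$ is generated in degree zero. Hence $\cE\in\mathfrak B$. Under the hypotheses of Theorem \ref{main2}, all $\cS_k(\cE)$ have no intermediate cohomology and are semistable of positive slope, so they all lie in $\mathfrak B$.

By Theorems \ref{main1} and \ref{main2}, the resulting open immersions carry stable Ulrich bundles to slope--stable bundles. The stack of slope--stable bundles is a $\mathbb G_m$--gerbe over its moduli scheme, so they induce open immersions of moduli schemes.\QEDB

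\begin{corollary}\label{examples}
Let $k\geq0$.
\begin{itemize}
\item[(1)] Let $X\subset\PP^g$ be a linearly normal K3 surface whose ideal is generated by quadrics, and let $r\geq2$ be even. Some moduli space of slope--stable bundles on $X$ has an irreducible component whose general member is $\cS_k(\cE)$, with $\cE$ Ulrich of rank $r$.
\item[(2)] Let $X\subset\PP^6$ be the quintic Del Pezzo threefold, and let $r\in\{2,3,4\}$. There is such a component which is rational, generically smooth and of dimension $r^2+1$.
\end{itemize}
\end{corollary}

\noindent\textit{Proof.} In (1), stable Ulrich bundles of every even rank exist by \cite[Theorem 2]{Fae}. In (2), by \cite{LP} the stable Ulrich bundles of rank $r$ form a smooth open subset, of dimension $r^2+1$, of the moduli space of representations of dimension $(r,r)$ of the Kronecker quiver with three arrows. That space is birational to the space of pairs of $r\times r$ matrices up to conjugation, which is rational for $r\leq4$ (see \cite{For}). In both cases we apply Theorem \ref{main3}.\QEDB

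\vspace{5pt}

Theorem \ref{main1} needs no relation between $d$ and $g$, whereas our treatment of the later syzygies depends on Clifford inequalities. This leaves the following question open.

\begin{question}\label{question}
Suppose that $R$ is Cohen--Macaulay and Koszul and that $g\geq1$. Is $\cS_k(\cE)$ slope--stable for every stable Ulrich bundle $\cE$ and every $k\geq1$?
\end{question}

\end{document}
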